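\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\bigO}{\mathcal O}

\begin{document}

\title[A short proof of the KP-II approximation]{A short proof of the KP-II approximation\\ for two-dimensional FPU systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hristov and Pelinovsky justified the Kadomtsev--Petviashvili (KP-II) equation as a model for small long waves in a vector Fermi--Pasta--Ulam (FPU) system on the square lattice. We give a short, self-contained proof of their result, with the same error $\eps^{5/2}$ on the same time scale $\eps^{-3}$. We approximate the displacements by a single term, a potential of the KP-II solution shifted by half a lattice step, so that no correction terms have to be solved for. One Taylor expansion and one energy identity then cover both horizontal and diagonal propagation. We also show that the bound $\eps^{5/2}$ requires terms of order $\eps^3$ which occur in the original proof but not in the original statement.
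\end{abstract}

\maketitle

\section{Introduction}

In a Fermi--Pasta--Ulam (FPU) chain, long waves of small amplitude follow the Korteweg--de Vries equation. Schneider and Wayne \cite{SW} proved this by energy estimates. The same limit underlies the study of solitary waves in \cite{FP} and of metastability in \cite{BP}, and it has recently been established at low regularity \cite{HJ,KL}.

On a planar lattice, a slow transverse modulation leads to the Kadomtsev--Petviashvili (KP-II) equation. It was derived formally in \cite{DEWZ} and justified on periodic lattices in \cite{GP}. Hristov and Pelinovsky \cite{HP} justified it for a vector FPU system on $\Z^2$. They prescribe one strain, solve for the other strain and the velocity to third order, and estimate four residuals. They also extend a well-posedness theorem of Gallay and Schneider \cite{GS}, and they treat the diagonal direction by a second, longer expansion. Pelinovsky and Schneider \cite{PS} gave another proof for a scalar lattice, and extended it to oblique directions under additional assumptions. Their argument is carried out in Fourier space and imports the regularity and sampling lemmas of \cite{HP}.

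{\em Our aim is to prove the approximation theorem of \cite{HP} using only Duhamel's formula, Taylor's formula, Sobolev's inequality and Gronwall's inequality.}

The particle at $(j,k)\in\Z^2$ has displacement $q_{j,k}=(x_{j,k},y_{j,k})$. Let $D_1,D_2$ be the forward differences in $j$ and $k$, and denote the velocities and the strains by
\[
p=(\dot x,\dot y),\qquad
e=(u^{(1)},u^{(2)},v^{(1)},v^{(2)})=Dq:=(D_1x,D_2x,D_1y,D_2y).
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $\ell^2(\Z^2)$. The Hamiltonian is $H=\frac12\|p\|^2+P(e)$, where
\begin{align*}
P(e)&=\sum_{\Z^2}\big[V(u^{(1)},v^{(1)})+V(v^{(2)},u^{(2)})\big],\\
V(r,s)&=\tfrac12(c_1^2r^2+c_2^2s^2)+\tfrac13\alpha_1r^3+\tfrac12\alpha_2rs^2,
\end{align*}
with $c_1,c_2>0$ and $\alpha_1,\alpha_2\in\R$. The motion is governed by the following ordinary differential equation in $\ell^2$:
\begin{equation}\label{fpu}
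\dot e=Dp,\qquad \dot p=-D^*P'(e).
\end{equation}

We take the KP-II equation in the form
\begin{equation}\label{kp}
2c\,\partial_\xi\partial_\tau A+a\,\partial_\xi^4A+b\,\partial_\eta^2A+\alpha\,\partial_\xi^2(A^2)=0,\qquad a,b,c>0.
\end{equation}
Fix $\tau_0>0$ and abbreviate $C^n([-\tau_0,\tau_0],H^r(\R^2))$ to $C^nH^r$. Negative powers of $\partial_\xi$ are Fourier multipliers. A real solution $A\in C^0H^9$ of \eqref{kp} is called \emph{admissible} if its initial value $A_0$ satisfies
\begin{equation}\label{adm}
\partial_\xi^{-2}\partial_\eta^2A_0\in H^9,\qquad
\partial_\xi^{-1}\partial_\eta^2\big[b\,\partial_\xi^{-2}\partial_\eta^2A_0+\alpha A_0^2\big]\in H^3.
\end{equation}
These are the assumptions of \cite{HP} in their weakest case, $s=0$. The bracket is printed there with unit weights, which is its form for the normalized equation used in \cite[Section 2]{HP}. Undoing the normalization gives the weights $b$ and $\alpha$. We put
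\[
B=\partial_\xi^{-1}\partial_\eta A,\qquad W=-c\,\big(\eps^2A-\tfrac12\eps^3\partial_\xi A\big).
\]

The main result concerns horizontal propagation. Vertical propagation follows by exchanging the axes.

\begin{theorem}\label{thm1}
Let $A$ be an admissible solution of \eqref{kp} with
\[
(c,a,b,\alpha)=\big(c_1,\tfrac1{12}c_1^2,c_2^2,\alpha_1\big).
\]
Evaluate $A,B,W$ at $\xi=\eps(j-ct)$, $\eta=\eps^2k$, $\tau=\eps^3t$, and set
\[
\Err(t)=\|u^{(1)}-\eps^2A\|+\|u^{(2)}-\eps^3B\|+\|\dot x-W\|+\|v^{(1)}\|+\|v^{(2)}\|+\|\dot y\|.
\]
There are $C,\eps_0>0$ such that, if $0<\eps<\eps_0$ and $\Err(0)\le\eps_0$, the solution of \eqref{fpu} exists for all time and
\begin{equation}\label{bound}
\Err(t)\le C\big(\Err(0)+\eps^{5/2}\big),\qquad |t|\le\tau_0\eps^{-3}.
\end{equation}
In particular, for any $C_0$ and all small $\eps$, $\Err(0)\le C_0\eps^{5/2}$ implies $\Err(t)\le C_1\eps^{5/2}$ on this interval, with $C_1=C(C_0+1)$.
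\end{theorem}

\begin{remark}\label{rem1}
The last assertion is the estimate reached in Step 4 of the proof in \cite{HP}. The profiles $\eps^2U_\eps$ and $\eps^2W_\eps$ used there differ from $\eps^3B$ and $W$ by at most $C\eps^{5/2}$ in $\ell^2$. The statement of Theorem 1 in the arXiv version of \cite{HP} omits the terms $\eps^3B$ and $\frac12c\,\eps^3\partial_\xi A$, although their $\ell^2$ norms are of order $\eps^{3/2}$. Section \ref{sec-form} shows that the printed statement also holds, but only because no lattice configuration meets its hypothesis when $A_0\neq0$ and $\eps$ is small. If the two terms are omitted, \eqref{bound} holds with $\eps^{3/2}$ in place of $\eps^{5/2}$, and this power cannot be improved.
\end{remark}

The same proof gives the result of \cite{HP} on diagonal propagation. We again keep the terms of order $\eps^3$, and we measure the error in nearest-neighbour strains, as in \cite[Section 4]{HP}.

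\begin{theorem}\label{thm2}
Suppose that $c_2=c_1$ and $\alpha_2=2\alpha_1$. Let $A$ be an admissible solution of \eqref{kp} with $c=c_1/\sqrt2$ and $(a,b,\alpha)=(\frac1{48}c^2,c^2,\frac12\alpha_1)$. Evaluate $A,B,W$ at $\xi=\eps(\frac{j+k}2-ct)$, $\eta=\eps^2\frac{j-k}2$, $\tau=\eps^3t$, and put
\[
S_\pm=\tfrac12\eps^2A-\tfrac18\eps^3\partial_\xi A\pm\tfrac12\eps^3B .
\]
Then the conclusion of Theorem \ref{thm1} holds for
\[
\Err(t)=\|e-(S_+,S_-,S_+,S_-)\|+\|p-(W,W)\|.
\]
The norm $\|x_{j+1,k+1}-x_{j,k}-\eps^2A\|$ obeys the same bound.
\end{theorem}

The simplification comes from approximating the displacement by $\eps X(\xi-\frac\eps2,\eta,\tau)$, where $\partial_\xi X=A$. The first equation of \eqref{fpu} then holds exactly. The second contains only centred differences, so the terms of intermediate order never appear. The potential $X$ also shortens the regularity theory, because \eqref{adm} is just what is needed for $\partial_\tau X$ and $\partial_\tau^2X$ to start in $H^3$.

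The individual tools are known. The ansatz $\eps X$ appears as a formal motivation in \cite{HP}. Wright \cite{Wr}, following Ingimarson and Pego \cite{IP}, used a displacement ansatz in a rigorous long-wave limit for a one-dimensional lattice. Our energy is the relative entropy of Dafermos \cite{Da} and DiPerna \cite{Di}. It appears in this form in \cite{Wr}, and it is essentially the functional written out in components in \cite{SW,HP,PS}. The control of antiderivatives by Duhamel's formula comes from \cite{GS,HP}, and sampling bounds like Lemma \ref{lem-sample} are found in \cite{SW,DP,HP}. No result of these papers is assumed in our proofs.

Section \ref{sec-prel} collects three lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-1} and \ref{sec-2}. Section \ref{sec-form}, which these proofs do not use, substantiates Remark \ref{rem1}. Section \ref{sec-concl} concludes.

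\section{Preliminary results}\label{sec-prel}

From now on $0<\eps\le1$, and the subscripts $\xi,\eta,\tau$ denote derivatives. Constants $C$ may depend on $A$, $\tau_0$ and $V$, but not on $\eps$ or on time. Recall that $H^2(\R^2)\subset L^\infty$ and that $H^r(\R^2)$ is an algebra for $r\ge2$.

\begin{lemma}\label{lem-X}
If $A$ is admissible, then $A\in C^1H^6$, $B\in C^0H^8$, and
\begin{equation}\label{evol}
2cA_\tau+aA_{\xi\xi\xi}+bB_\eta+\alpha(A^2)_\xi=0 .
\end{equation}
Moreover, there is a function $X$ with $X_\xi=A$, $X_\eta=B$ and $X_\tau\in C^1H^3$.
\end{lemma}

\begin{proof}
Let $\kappa=(\kappa_1,\kappa_2)$ be the Fourier variable, and put
\[
\Omega=-\frac1{2c}\big(a\,\partial_\xi^3+b\,\partial_\xi^{-1}\partial_\eta^2\big),\qquad F=-\frac{\alpha}{2c}A^2 .
\]
Equation \eqref{kp} gives $A_\tau=\Omega A+F_\xi$, which is \eqref{evol}. We read this equation, and those derived from it, on compact sets of frequencies that avoid the null set $\{\kappa_1=0\}$. There all the multipliers are bounded, so the equation can be differentiated in $\tau$ as often as $F$ can. The symbol of $\Omega$ is imaginary, so $e^{\tau\Omega}$ is a unitary group on $H^r$, and Duhamel's formula gives
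\[
Z_\tau=\Omega Z+G,\quad Z(0)\in H^r,\quad G\in C^0H^r\quad\Longrightarrow\quad Z\in C^0H^r .
\]
We apply this in turn to $B$, to $Y:=\partial_\xi^{-1}A_\tau$, and to $Y_\tau$.

(i) We have $B_\tau=\Omega B+F_\eta$, and $B(0)\in H^9$ because $|\kappa_2/\kappa_1|\le1+\kappa_2^2/\kappa_1^2$. Hence $B\in C^0H^8$. Now \eqref{evol} gives $A\in C^1H^6$, so $F\in C^1H^6$.

(ii) We have $Y_\tau=\Omega Y+F_\tau$, and by \eqref{evol} and \eqref{adm},
\begin{equation}\label{Y0}
-2c\,Y(0)=a\,\partial_\xi^2A_0+\big[b\,\partial_\xi^{-2}\partial_\eta^2A_0+\alpha A_0^2\big]\in H^7 .
\end{equation}
Hence $Y\in C^0H^6$. Since $B_\tau=Y_\eta$, we get $B\in C^1H^5$. Now \eqref{evol} gives $A\in C^2H^3$, so $F\in C^2H^3$.

(iii) We have $Y_{\tau\tau}=\Omega Y_\tau+F_{\tau\tau}$, and $Y_\tau(0)=\Omega Y(0)+F_\tau(0)$ lies in $H^3$ by \eqref{Y0} and \eqref{adm}. Hence $Y\in C^1H^3$.

Finally, the form $A\,d\xi+B\,d\eta+Y\,d\tau$ is of class $C^1$ and closed on $\R^2\times[-\tau_0,\tau_0]$. It is therefore the differential of a function $X$.
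\end{proof}

\begin{lemma}\label{lem-sample}
Let $z\in\R^2$, and let $h_1,h_2\in\R^2$ be independent vectors of length at most one. For every $G\in H^2(\R^2)$,
\[
\sum_{(j,k)\in\Z^2}|G(z+jh_1+kh_2)|^2\le C\,|\det(h_1,h_2)|^{-1}\|G\|_{H^2}^2 .
\]
\end{lemma}

\begin{proof}
Put $g(j,k)=G(z+jh_1+kh_2)$ for real $j,k$. Sobolev's inequality on each unit square bounds the sum by $C\|g\|_{H^2(\R^2)}^2$. Now change variables.
\end{proof}

We write $\bigO(\eps^n)$ for a function of $(\xi,\eta,\tau)$ whose $H^2(\R^2)$ norm is at most $C\eps^n$ for all $|\tau|\le\tau_0$. In both theorems $|\det(h_1,h_2)|\ge\eps^3/2$, so \emph{the lattice samples of a term $\bigO(\eps^n)$ have $\ell^2$ norm at most $C\eps^{n-3/2}$.} For $h\in\R^2$, let
\[
\partial_h=h\cdot\nabla_{\xi,\eta},\qquad \delta_hG=G(\cdot+\tfrac h2)-G(\cdot-\tfrac h2).
\]

\begin{lemma}\label{lem-taylor}
Let $\phi=\eps X$, with $X$ from Lemma \ref{lem-X}. If $|h|\le\eps$, then
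\[
\delta_h^2\phi=\partial_h^2\phi+\tfrac1{12}\partial_h^4\phi+\bigO(\eps^7),\qquad
\delta_h\big[(\delta_h\phi)^2\big]=\partial_h\big[(\partial_h\phi)^2\big]+\bigO(\eps^7).
\]
\end{lemma}

\begin{proof}
By Taylor's formula with integral remainder, the $H^r$ norms of
\[
\delta_hG,\qquad(\delta_h-\partial_h)G,\qquad(\delta_h^2-\partial_h^2-\tfrac1{12}\partial_h^4)G
\]
are at most those of $\partial_hG$, $\partial_h^3G$ and $\partial_h^6G$, respectively. Since $\|\nabla\phi\|_{H^8}\le C\eps$, the first formula follows. Also, in $H^5$ the functions $\delta_h\phi$ and $\partial_h\phi$ have norm at most $C\eps^2$ and differ by at most $C\eps^4$. The remainder in the second formula is thus
\[
\delta_h\big[(\delta_h\phi)^2-(\partial_h\phi)^2\big]+(\delta_h-\partial_h)\big[(\partial_h\phi)^2\big]=\bigO(\eps\cdot\eps^6)+\bigO(\eps^3\cdot\eps^4).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-1}

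\subsection{Step 1. Decomposition}

With $\phi=\eps X$, define
\[
\bar x_{j,k}(t)=\phi(\xi-\tfrac\eps2,\eta,\tau),\qquad\bar y=0,\qquad
\bar e=D\bar q,\qquad\bar p=\dot{\bar q},
\]
where $\bar q=(\bar x,\bar y)$. Then $\dot{\bar e}=D\bar p$ holds exactly. Unit steps in $j$ and $k$ translate $(\xi,\eta)$ by $h_1=(\eps,0)$ and $h_2=(0,\eps^2)$. By Lemma \ref{lem-X} and Taylor's formula,
\begin{align*}
\bar u^{(1)}&=\phi(\xi+\tfrac\eps2,\eta,\tau)-\phi(\xi-\tfrac\eps2,\eta,\tau)=\eps^2A+\bigO(\eps^4),\\
\bar u^{(2)}&=\phi(\xi-\tfrac\eps2,\eta+\eps^2,\tau)-\phi(\xi-\tfrac\eps2,\eta,\tau)=\eps^3B+\bigO(\eps^4),\\
\dot{\bar x}&=(-c\,\eps^2A+\eps^4X_\tau)(\xi-\tfrac\eps2,\eta,\tau)=W+\bigO(\eps^4).
\end{align*}
Put $Q^2=\|e-\bar e\|^2+\|p-\bar p\|^2$ with $Q\ge0$. By Lemma \ref{lem-sample},
\begin{equation}\label{equiv}
Q\le C(\Err+\eps^{5/2}),\qquad\Err\le C(Q+\eps^{5/2}).
\end{equation}
Since $A,X_\tau\in C^1H^3$, the pair $(\bar e,\bar p)$ is $C^1$ in $t$ with values in $\ell^2$, and
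\begin{equation}\label{size}
\|\bar e\|+\|\bar p\|\le C\eps^{1/2},\qquad\|\dot{\bar e}\|_{\ell^\infty}=\|D\bar p\|_{\ell^\infty}\le C\eps^3 .
\end{equation}
The last bound holds because $|h_i|\le\eps$ and the gradient of $-c\,\eps^2A+\eps^4X_\tau$ is at most $C\eps^2$ in $L^\infty$.

\subsection{Step 2. Residual terms}

The only residual is $R=\dot{\bar p}+D^*P'(\bar e)$. Write $\delta_i=\delta_{h_i}$. The two components of $R$ are the values at $(\xi-\frac\eps2,\eta,\tau)$ of
\[
R_1=\ddot\phi-\delta_1\big[c_1^2\delta_1\phi+\alpha_1(\delta_1\phi)^2\big]-c_2^2\delta_2^2\phi,\qquad
R_2=-\tfrac12\alpha_2\,\delta_2\big[(\delta_2\phi)^2\big],
\]
where
\begin{equation}\label{acc}
\ddot\phi:=(\eps^3\partial_\tau-c\,\eps\partial_\xi)^2\phi=c^2\eps^3A_\xi-2c\,\eps^5A_\tau+\eps^7X_{\tau\tau}.
\end{equation}
Apply Lemma \ref{lem-taylor} with $\partial_{h_1}=\eps\partial_\xi$ and $\partial_{h_2}=\eps^2\partial_\eta$. The terms of order $\eps^3$ cancel because $c=c_1$, and we find
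\begin{align*}
R_1&=-\eps^5\big[2c_1A_\tau+\tfrac1{12}c_1^2A_{\xi\xi\xi}+c_2^2B_\eta+\alpha_1(A^2)_\xi\big]+\bigO(\eps^7),\\
R_2&=-\tfrac12\alpha_2\,\eps^8(B^2)_\eta+\bigO(\eps^7).
\end{align*}
The bracket vanishes by \eqref{evol}. Thus both components are $\bigO(\eps^7)$, and
\begin{equation}\label{res}
\|R\|\le C\eps^{11/2}.
\end{equation}

\subsection{Step 3. Energy estimates}

We have $P'(e)=Le+N(e,e)$, where $L$ is diagonal with entries $c_1^2$ and $c_2^2$, and $N$ is a symmetric bilinear map acting site by site. Since $\|e\|_{\ell^\infty}\le\|e\|$, there are $r_0,\lambda>0$ such that $\lambda\le P''(e)\le\lambda^{-1}$ on the ball $\|e\|\le r_0$. By Taylor's formula, the relative energy
\[
E=\tfrac12\|p-\bar p\|^2+P(e)-P(\bar e)-\langle P'(\bar e),e-\bar e\rangle
\]
satisfies
\begin{equation}\label{coer}
C^{-1}Q^2\le E\le CQ^2\qquad\text{whenever }\|e\|,\|\bar e\|\le r_0 .
\end{equation}

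\begin{lemma}\label{lem-E}
Along any solution of \eqref{fpu},
\[
\dot E=\langle N(e-\bar e,e-\bar e),\dot{\bar e}\rangle-\langle R,p-\bar p\rangle .
\]
\end{lemma}

\begin{proof}
Since $D(p-\bar p)=\dot e-\dot{\bar e}$, the first term of $E$ has derivative
\[
-\langle P'(e)-P'(\bar e),\dot e-\dot{\bar e}\rangle-\langle R,p-\bar p\rangle .
\]
The other three terms together have derivative
\[
\langle P'(e)-P'(\bar e),\dot e\rangle-\langle P''(\bar e)(e-\bar e),\dot{\bar e}\rangle .
\]
Add the two, and use $P'(e)-P'(\bar e)-P''(\bar e)(e-\bar e)=N(e-\bar e,e-\bar e)$.
\end{proof}

\subsection{Step 4. Bound on the approximation error}

The conserved Hamiltonian $H$ is comparable to $\|e\|^2+\|p\|^2$ as long as $\|e\|\le r_0$. Hence a solution with sufficiently small data never leaves this ball and exists for all time. By \eqref{equiv} and \eqref{size}, this applies to our solution if $\eps_0$ is small, and then also $\|\bar e\|\le r_0$. So \eqref{coer} holds for $|t|\le\tau_0\eps^{-3}$. Lemma \ref{lem-E}, together with \eqref{size} and \eqref{res}, gives
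\[
|\dot E|\le C\eps^3Q^2+C\eps^{11/2}Q\le C\eps^3(E+\eps^5).
\]
By Gronwall's inequality,
\[
E(t)+\eps^5\le\exp(C\tau_0)\,\big(E(0)+\eps^5\big),\qquad|t|\le\tau_0\eps^{-3}.
\]
In view of \eqref{coer} and \eqref{equiv}, this is \eqref{bound}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec-2}

Steps 3 and 4 used only $\dot{\bar e}=D\bar p$ and the bounds \eqref{equiv}, \eqref{size} and \eqref{res}, so it suffices to check these. Take $\bar x=\bar y=\phi(\xi-\frac\eps2,\eta,\tau)$, and define $\bar e,\bar p$ as before. The lattice steps are now $h_1=\frac12(\eps,\eps^2)$ and $h_2=\frac12(\eps,-\eps^2)$. The strains of $\bar x$ are
\[
\phi(\xi,\eta\pm\tfrac12\eps^2,\tau)-\phi(\xi-\tfrac\eps2,\eta,\tau)=S_\pm+\bigO(\eps^4),
\]
and its velocity is $W+\bigO(\eps^4)$. This gives \eqref{equiv} and \eqref{size} as in Step 1.

Because $c_2=c_1$ and $\alpha_2=2\alpha_1$, both components of $R$ are samples of
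\[
\ddot\phi-\sum_{i=1,2}\delta_i\big[c_1^2\delta_i\phi+2\alpha_1(\delta_i\phi)^2\big].
\]
We expand by Lemma \ref{lem-taylor}. The terms odd in $\partial_\eta$ cancel in the sum over $i$, which leaves
\begin{align*}
\sum_i\delta_i^2\phi&=\tfrac12\eps^3A_\xi+\eps^5\big(\tfrac12B_\eta+\tfrac1{96}A_{\xi\xi\xi}\big)+\bigO(\eps^7),\\
\sum_i\delta_i\big[(\delta_i\phi)^2\big]&=\tfrac14\eps^5(A^2)_\xi+\bigO(\eps^7).
\end{align*}
By \eqref{acc} and $c_1^2=2c^2$, the residual equals
\[
-\eps^5\big[2cA_\tau+\tfrac1{48}c^2A_{\xi\xi\xi}+c^2B_\eta+\tfrac12\alpha_1(A^2)_\xi\big]+\bigO(\eps^7).
\]
The bracket vanishes by \eqref{evol}, and \eqref{res} follows.

For the last assertion, note that $\bar x_{j+1,k+1}-\bar x_{j,k}=\eps^2A+\bigO(\eps^4)$. This differs from $x_{j+1,k+1}-x_{j,k}=u^{(1)}_{j,k}+u^{(2)}_{j+1,k}$ by at most $2Q$ in $\ell^2$. \qed

\section{On the formulation of Theorem \ref{thm1}}\label{sec-form}

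Let $\Err_0$ be the quantity $\Err$ of Theorem \ref{thm1} with $\eps^3B$ replaced by $0$ and $W$ replaced by $-c_1\eps^2A$. As printed, \cite[Theorem 1]{HP} says that $\Err_0(0)\le C_0\eps^{5/2}$ implies $\Err_0(t)\le C_1\eps^{5/2}$. By Lemma \ref{lem-sample}, $|\Err-\Err_0|\le C\eps^{3/2}$, so Theorem \ref{thm1} gives
\[
\Err_0(t)\le C\big(\Err_0(0)+\eps^{3/2}\big)
\]
for small $\Err_0(0)$. The power $3/2$ is optimal, for a reason unrelated to the dynamics.

\begin{proposition}\label{prop}
Let $G\in H^2(\R^2)$ be nonzero. There is $\gamma>0$ such that, for all small $\eps$ and all $x:\Z^2\to\R$,
\[
\|D_1x-\eps^2G(\eps j,\eps^2k)\|+\|D_2x\|\ge\gamma\,\eps^{3/2}.
\]
\end{proposition}

\begin{proof}
A nonzero $L^2$ function cannot be independent of $\eta$, so there is $\psi\in C_c^\infty(\R^2)$ with $J=\iint G\psi_\eta\ne0$. Sample $G$ and $\psi$ at $(\eps j,\eps^2k)$. Since $D_1$ and $D_2$ commute,
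\[
\langle\eps^2G,D_2^*\psi\rangle=\langle\eps^2G-D_1x,D_2^*\psi\rangle+\langle D_2x,D_1^*\psi\rangle .
\]
By convergence of Riemann sums, the left side is $-\eps(J+o(1))$. On the right, $\|D_i^*\psi\|\le C\eps^{-1/2}$ for $i=1,2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The printed statement now follows, with either choice of weights in \eqref{adm}. If $A_0\ne0$, then by Proposition \ref{prop} no displacement field satisfies $\Err_0(0)\le C_0\eps^{5/2}$ for small $\eps$. If $A_0=0$, then $A=0$ because \eqref{evol} conserves the $L^2$ norm, and the statement is a case of Theorem \ref{thm1}.

\begin{remark}
One may instead treat the strains in \eqref{fpu} as independent unknowns, which Theorem \ref{thm1} allows. The printed hypothesis can then be met, but the printed conclusion fails for $A_0\ne0$. Indeed, $e(t)-e(0)=D\int_0^tp$ is still a discrete gradient. At $t=1/(c_1\eps)$ we have $\eps^2A=\eps^2A_0(\eps j-1,\eps^2k)+\bigO(\eps^4)$, by item (i) in the proof of Lemma \ref{lem-X}. Proposition \ref{prop} with $G=A_0(\cdot-1,\cdot)-A_0$ therefore gives $\Err_0(t)+\Err_0(0)\ge\gamma\eps^{3/2}-C\eps^{5/2}$.
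\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{thm1} can be met. The lattice data $\bar q(0),\bar p(0)$ give $\Err(0)\le C\eps^{5/2}$. To obtain a nonzero $A_0$ satisfying \eqref{adm}, take a small real $g\neq0$ whose Fourier transform is compactly supported away from $\{\kappa_1=0\}$. Let $\Pi$ be the Fourier projection onto $\{|\kappa_1|<|\kappa_2|\}$. The operator $T=\partial_\xi^2\partial_\eta^{-2}\Pi$ is bounded on $H^9$, so the contraction principle solves $A_0=g-\frac\alpha bT(A_0^2)$ in $H^9$. The bracket in \eqref{adm} then equals $b\,\partial_\xi^{-2}\partial_\eta^2g+\alpha(1-\Pi)A_0^2$, and both conditions hold. For local existence of the corresponding solution, see \cite{GS}.
\end{remark}

\section{Conclusion}\label{sec-concl}

Once the approximation is made for the displacements, the justification of the KP-II equation reduces to three facts: the potential has two time derivatives in $H^3$, the residual is $\bigO(\eps^7)$, and the relative energy grows at the rate $\eps^3$. The direction of propagation enters only through the lattice steps $h_1$ and $h_2$.

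We have not treated oblique directions. There the terms odd in $\partial_\eta$ need not cancel, and a further correction is to be expected, as in the scalar case \cite{PS}. Another natural question is whether the argument extends to modulations of line solitary waves, whose linear stability on the scalar lattice was recently proved in \cite{Ya}.

\end{document}
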